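\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Holomorphic complexifications of Morse functions]
{Complexified Morse functions as holomorphic Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every real analytic Morse function $f$ on a closed manifold $N$ extends to a \emph{holomorphic} Lefschetz fibration over a disk, with no new critical points. The total space is Stein, has a real structure with real locus $N$, and is exact symplectomorphic to $T^*N$. The earlier extensions of Johns and Giroux are only symplectic. We also show that the disk cannot in general be replaced by $\C$: for self-indexing functions on orientable surfaces of genus at least two, we bound its conformal size explicitly.
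\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A real analytic Morse function $f$ on a closed manifold $N$ extends to a holomorphic function $f_\C$ on a thin tube around $N$ in a complexification. This extension has the singularities of a Lefschetz fibration, but it is not a fibration. Its fibers over real values are tubes around the level sets of $f$, and their topology changes with the level.

Johns \cite{J} proposed to study $f_\C$ through a symplectic model. For self-indexing $f$ with critical values $\{0,n\}$, $\{0,n,2n\}$ or $\{0,n,n+1,2n+1\}$, he built a symplectic Lefschetz fibration $\pi\colon E\to\C$ containing $N$ as an exact Lagrangian, with $\Crit(\pi)=\Crit(f)$ and $\pi|_N=f$ up to reparametrization. He conjectured that $E$ is the disk cotangent bundle and that $\pi$ is a deformation of $f_\C$ near $N$ \cite[Remark 1.3]{J}. Lee \cite{Lee} later produced Lefschetz fibrations on cotangent bundles from handle decompositions. Giroux \cite{G} proved that every Morse function extends to a symplectic Lefschetz fibration on $T^*N$, equivariant under conjugation, and Breen, Roy and Wang \cite{BRW} treated regular Lagrangians in Weinstein domains.

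These results do not provide an integrable complex structure for which $\pi$ is holomorphic. Giroux and Pardon \cite{GP} do construct holomorphic Lefschetz fibrations on all Stein domains up to deformation, but their asymptotic method does not prescribe the critical points. This leaves the following question about $f_\C$ itself.

\begin{problem}\label{prob}
Can $f_\C$ be continued analytically, without new critical points, to a Lefschetz fibration on a Stein manifold symplectomorphic to $T^*N$? How large can the base be?
\end{problem}

We follow \cite[Definition 1.4]{GP}, but allow critical values to coincide. Let $Y$ be a complex manifold with a holomorphic function $\pi$ and a strictly plurisubharmonic function $\ph$, and let $D\subset\C$ be a smooth closed disk. Suppose that $E=\{\ph\le0\}\cap\pi^{-1}(D)$ is compact. We call $\pi\colon E\to D$ a \emph{Stein Lefschetz fibration} if its critical points are nondegenerate and interior, and if, along $E$, the set $\{\ph=0\}$ is a regular level on which $\pi$ is a submersion. We call it a \emph{complexification of $f$} if moreover:
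\begin{itemize}
\item $Y$ has an antiholomorphic involution $\sigma$ with $\ph\circ\sigma=\ph$ and $\pi\circ\sigma=\bar\pi$;
\item the fixed set of $\sigma$ is the real analytic manifold $N$, and $N\subset\Int E$;
\item $\pi|_N=f$ and $\Crit(\pi)=\Crit(f)$.
\end{itemize}
In that case $\pi$ is equal to $f_\C$ near $N$.

\begin{thmA}
Every real analytic Morse function $f$ on a closed real analytic manifold $N$ has a complexification $\pi\colon E\to D$, with $D$ a convex neighborhood of $f(N)$. It can be chosen, together with an exhausting strictly plurisubharmonic function $\Phi$ on $X=\Int E$, so that:
\begin{enumerate}
\item there is an exact symplectomorphism $(T^*N,p\,dq)\to(X,-d^c\Phi)$ which is the identity on $N$ and takes $p\mapsto-p$ to $\sigma$;
\item parallel transport for $\pi|_X$ and the K\"ahler form $-dd^c\Phi$ is complete, that is, it never escapes to infinity;
\item up to deformation, the regular fiber is the disk cotangent bundle of a regular level set of $f$ with at most one Morse--Bott handle attached for each critical point (see Proposition \ref{fiber}).
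\end{enumerate}
\end{thmA}

\begin{remark}
Theorem A applies to every smooth Morse function, for a suitable analytic structure. Indeed, fix an analytic structure and a $C^2$-close analytic function $f_1$ with the same $1$-jet as $f$ on $\Crit(f)$. The segment from $f$ to $f_1$ consists of Morse functions with fixed critical points and values. Hence Moser's method gives a diffeomorphism taking $f_1$ to $f$.

Composing $\pi$ with a diffeomorphism $\Int D\to\C$ that is the identity near $f(N)$ then gives a symplectic Lefschetz fibration on $T^*N$ extending $f$. This recovers the existence statement of \cite{G}, though not the explicit formula for $\im\pi$ given there.
\end{remark}

One would like to have $D=\C$ in Theorem A itself, as happens for the height function on the sphere and for $\cos s+\cos t$ on the torus. This is impossible in general, whatever the total space.

\begin{thmB}
Let $N$ be a closed connected orientable surface of genus at least two. Let $f$ be a self-indexing real analytic Morse function with $m_i$ critical points of index $i$, and define $\vartheta_0>0$ by
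\[
\cosh\vartheta_0=\frac{2m_1}{m_0+m_2}-1 .
\]
If $\pi\colon E\to D$ is any complexification of $f$, then $\Int D\setminus[0,2]$ is conformally an annulus $\{1<|w|<R\}$ with $\log R\le \pi^2/(2\vartheta_0)$.
\end{thmB}

In particular, no holomorphic map to $\C$ restricts to a complexification of $f$ over every large disk. For genus $g$ and $m_0=m_2=1$ we have $\cosh\vartheta_0=2g-1$, so the bound tends to zero as $g\to\infty$. Thus no fixed neighborhood of $[0,2]$ can serve as the base for all surfaces. Theorem B may be compared with Kulkarni's theorem \cite{K} that a closed manifold which is homotopy equivalent, by inclusion, to an affine algebraic complexification has $\chi\ge0$.

We do not know whether Theorem B has an analogue in higher dimensions. Nor do we prove that our fibration is symplectically isomorphic to those of \cite{J} or \cite{G}.

\subsection{Overview}
We start from $f_\C$ on a tube. Over the real axis, the fibers are tangent to the boundary of the tube along two spheres for each critical point. The real part of $f_\C$ defines a gradient flow on this part of the boundary, and the Morse--Smale condition separates the ``positive'' tangencies from the ``negative'' ones. This dynamical picture is central in \cite{G}, where the tangencies are moved away by changing the real part of the function.

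We cannot change a holomorphic function in this way, so we change the domain. The trajectories leaving the highest positive sphere form a Legendrian submanifold. Along it we attach a totally real strip on which $\pi$ is real and increases, and we continue $\pi$ analytically along the strip. A thin pseudoconvex neighborhood of the strip carries the tangency past the end of the interval. In the total space this is a deformation. In the fibers it attaches a Morse--Bott handle of the kind used in \cite{J}.

\subsection{Organization}
\begin{itemize}
\item[\S\ref{basics}] We define the domains we use and their symplectic invariants.
\item[\S\ref{tube}] We study $f_\C$ on a thin tube.
\item[\S\ref{handles}] We prove the convexity estimate for the handles.
\item[\S\ref{construction}] We construct $\pi\colon E\to D$ and prove parts (1) and (2) of Theorem A.
\item[\S\ref{fibers}] We describe the regular fiber and the vanishing spheres.
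\item[\S\ref{surfaces}] We prove Theorem B.
\end{itemize}

\section{Basics of Stein Lefschetz fibrations}\label{basics}

For a real function $\ph$ put $d^c\ph=d\ph\circ J$, $d'\ph=d\ph-i\,d^c\ph$ and $\Lv_\ph(v)=-dd^c\ph(v,Jv)$. The form $d'\ph$ is complex linear, and
\[
\Lv_{u(\ph)}=u'\Lv_\ph+u''|d'\ph|^2 .
\]
The boundary of $W=\{\ph\le0\}$ is \emph{$J$-convex} if $\Lv_\ph>0$ on $\xi=\ker d'\ph$. In that case $\alpha=d^c\ph|_{\partial W}$ is a contact form for $\xi$. We always write $\pi=F+iH$ and $n=\dim N$. ``Invariant'' and ``equivariant'' refer to $\sigma$.

\subsection{Tangencies}\label{tangencies}
A \emph{tangency} is a point of $\partial W$ where $d\pi|_\xi=0$. At all other points $\pi|_{\partial W}$ is a submersion. A tangency is \emph{positive} or \emph{negative} if $d\ph$ is a positive or negative multiple of $dF$ there.

Let $Z$ be the gradient of $F$ along $\xi$ for the metric $\Lv_\ph$. It vanishes exactly at the tangencies, and $ZF>0$ elsewhere. Since $dH\circ J=dF$, we have $ZH=0$ and $d\alpha(Z,\cdot)=-dH$ on $\xi$. So along
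\[
B=\partial W\cap\{H=0\}
\]
the field $Z$ equals the contact vector field with Hamiltonian $H$. Consequently $Z$ is tangent to every Legendrian submanifold contained in $B$, and its flow takes such submanifolds to Legendrian submanifolds.

\subsection{Admissible domains}
Fix an interval $I=[x_-,x_+]$ whose interior contains $f(N)$.

\begin{definition}
An \emph{admissible domain} is a quadruple $(Y,\sigma,\pi,W)$ as follows.
\begin{itemize}
\item[(A1)] $Y$ is a complex manifold carrying a strictly plurisubharmonic function, and $\sigma$ is an antiholomorphic involution with fixed set $N$. The function $\pi$ is holomorphic, $\pi\circ\sigma=\bar\pi$, $\pi|_N=f$ and $\Crit(\pi)=\Crit(f)$.
\item[(A2)] $W\subset Y$ is a closed invariant domain with smooth $J$-convex boundary, $N\subset\Int W$, and $K=W\cap\pi^{-1}(I)$ is compact.
\item[(A3)] Every tangency over $I$ is positive or negative. Those over $x_+$ are positive and those over $x_-$ are negative.
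\end{itemize}
\end{definition}

Only the germ along $K$ matters, and we shrink $Y$ freely. In particular we may assume that $\pi|_W$ is proper over a neighborhood of $I$.

Let $G$ be a defining function of $W$ and let $\rho$ be strictly plurisubharmonic on $Y$. For large $A$, the function $e^{AG}-1$ is strictly plurisubharmonic near $\partial W$. Take its regularized maximum with $\eta'\rho-\eta$, where $0<\eta'\ll\eta\ll1$, and average over $\sigma$. This gives an invariant strictly plurisubharmonic defining function $\ph$. The construction works in families.

Fix a smooth convex function $\kappa\ge0$ on $\R$ which vanishes exactly on $I$. Put
\[
\psi_\delta(w)=\kappa(\re w)+(\im w)^2-\delta^2,\qquad D_\delta=\{\psi_\delta\le0\}.
\]
For small $\delta>0$ define
\[
X(W)=\Int W\cap\pi^{-1}(\Int D_\delta),\qquad
\Phi=-\log(-\ph)-\log(-\psi_\delta\circ\pi).
\]
Then $\Phi$ is exhausting and strictly plurisubharmonic. We write $\cong$ for equivariant exact symplectomorphism.

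\begin{lemma}\label{total}
Up to $\cong$, the manifold $(X(W),-d^c\Phi)$ is independent of $\ph$ and of the small number $\delta$. It is unchanged in a smooth family $W_\tau\subset Y$ of admissible domains with $\bigcup_\tau K_\tau$ compact.
\end{lemma}

\begin{proof}
For small $\delta$ we claim:
\begin{equation}\label{corner}
\text{on }\partial W\cap\pi^{-1}(\partial D_\delta),\ d\ph\text{ is never a negative multiple of }d(\psi_\delta\circ\pi).
\end{equation}
Otherwise, letting $\delta\to0$, we find a tangency over $I$ at which $-d\ph=c_1dF+c_2dH$. Here $c_1=0$ over the interior of $I$, and $\pm c_1\ge0$ over $x_\pm$. This contradicts (A3). Also $d(\psi_\delta\circ\pi)\neq0$ over $\partial D_\delta$.

It follows that $d\Phi=d\ph/|\ph|+d(\psi_\delta\circ\pi)/|\psi_\delta\circ\pi|$ is nonzero wherever $\Phi$ is large, uniformly in compact families. Moreover $\Lv_\Phi\ge\frac12|d'\Phi|^2$. So the Liouville field $\nabla\Phi$ satisfies $d\Phi(\nabla\Phi)\le2$ and is complete. Hence $X(W)$ is the completion of the Liouville domain $\{\Phi\le A\}$ for large $A$.

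The possible $\ph$ form a convex set, and a smooth family of Liouville domains has exact symplectomorphic completions \cite[Proposition 11.8]{CE}. All our Liouville forms change sign under $\sigma$, so the Gray and Moser vector fields used in that result can be taken invariant.
\end{proof}

\begin{lemma}\label{complete}
If $W$ has no tangency over $I$, then for small $\delta$ the map $\pi\colon W\cap\pi^{-1}(D_\delta)\to D_\delta$ is a complexification of $f$, and parallel transport on $X(W)$ is complete.
\end{lemma}

\begin{proof}
By compactness there is no tangency over $D_\delta$, which proves the first claim.

The horizontal lift $\tilde v$ of a unit vector $v\in\C$ is orthogonal to $\ker d\pi$ for the Hermitian form $\Lv_\ph/|\ph|+|d'\ph|^2/\ph^2$. So it minimizes this form among all lifts of $v$. Near $\partial W$ the form $d'\ph$ is nonzero on $\ker d\pi$. Thus there is a bounded lift $v_1$ with $d'\ph(v_1)=0$, and a bounded $k\in\ker d\pi$ with $d'\ph(k)=1$. Minimality gives $\Lv_\ph(\tilde v)\le\Lv_\ph(v_1)$, so $\tilde v$ is bounded. Orthogonality to $k$ gives $d'\ph(\tilde v)=-|\ph|\,\Lv_\ph(\tilde v,k)=O(|\ph|)$. Hence $\log|\ph|$ changes at a bounded rate along horizontal curves, and these curves cannot reach $\partial W$.
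\end{proof}

\section{The complexification on a thin tube}\label{tube}

\subsection{Rescaling}\label{rescale}
Near a critical point $a$ of index $k$, choose analytic coordinates $x=(x',x'')\in\R^k\times\R^{n-k}$ with $f=f(a)-|x'|^2+|x''|^2$. By \cite{S} there is a metric on $N$ which is Euclidean in these coordinates near each $a$ and whose gradient $\nu=\nabla f$ is Morse--Smale. We use it to identify $TN$ with $T^*N$.

Take a complexification of $N$ \cite{WB}, with its conjugation $\sigma$ and the function $\pi=f_\C$. Give it an invariant metric which is Euclidean in the complexified charts. The map $(q,p)\mapsto\exp_q(Jp)$ identifies neighborhoods of $N$ in $T^*N$ and in the complexification. It takes $p\mapsto-p$ to $\sigma$, and in the charts it is $(x,p)\mapsto x+ip$. The function $|p|^2$ is strictly plurisubharmonic near $N$. Put
\[
W_0=\{|p|\le\eps\},
\]
with $\eps$ so small that $F(W_0)\subset\Int I$ and $\pi$ has no other critical points than those of $f$.

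Let $s_\eps(q,p)=(q,\eps p)$. On the unit disk bundle, Taylor's formula shows that
\[
\alpha_\eps=\eps^{-1}s_\eps^*\,d^c|p|^2,\qquad H_\eps=\eps^{-1}s_\eps^*H
\]
extend smoothly to $\eps=0$, with $\alpha_0=2p\,dq$ and $H_0=\langle p,\nu\rangle$. Identify $\partial W_0$ with the unit cosphere bundle $S^*N$ by $s_\eps$. By \S\ref{tangencies}, $Z|_B$ is the restriction of the contact vector field of $H_\eps$ with respect to $\alpha_\eps$. As $\eps\to0$ this field converges smoothly to $\frac12\bar\nu$, where $\bar\nu$ is the field induced on $S^*N$ by the cotangent lift of $\nu$.

\subsection{The local model}\label{model}
Since $\bar\nu$ projects to $\nu$, for small $\eps$ all tangencies in $B$ lie in the charts. There, with $z=x+iy$,
\[
\pi=f(a)-z'\cdot z'+z''\cdot z'',\qquad\xi=\{v:y\cdot v=0\}.
\]
A tangency is a point where $(-z',z'')=\mu y$ for some $\mu\in\C$. The imaginary part of this equation forces $y'=0$ or $y''=0$. The real part gives $H=2\eps^2\re\mu$, so on $B$ it forces $x=0$. The tangencies in $B$ therefore form the spheres
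\[
C_a^+=\{x=0,\ y''=0,\ |y'|=\eps\},\qquad
C_a^-=\{x=0,\ y'=0,\ |y''|=\eps\}.
\]
On $C_a^\pm$ we have $F=f(a)\pm\eps^2$ and $d|y|^2=\pm dF$. So $C_a^+\cong S^{k-1}$ is positive and $C_a^-\cong S^{n-k-1}$ is negative, where $S^{-1}=\emptyset$. In particular $W_0$ is admissible.

On the local thimble
\[
T_a=\{x'=0,\ y''=0\}
\]
we have $\pi=f(a)+|y'|^2+|x''|^2$ and $d^c|y|^2|_{T_a}=0$. Thus $T_a\cap\partial W_0$ is a Legendrian submanifold contained in $B$. On it, $F=f(a)+\eps^2+|x''|^2$ has a Morse--Bott minimum along $C_a^+$.

\subsection{Separating the tangencies}

\begin{definition}
An admissible domain is \emph{standard} if the following hold.
\begin{itemize}
\item[(S1)] Its tangencies over $I$ form a union of some of the spheres $C_a^\pm$, and near each of these it coincides with $W_0$.
\item[(S2)] There is a smooth function $\theta$ on $B\cap\pi^{-1}(I)$ which is positive at the positive tangencies, negative at the negative ones, and satisfies $Z\theta>0$ on $\{\theta=0\}$.
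\end{itemize}
\end{definition}

\begin{prop}\label{start}
For small $\eps$ the tube $W_0$ is standard, and $X(W_0)\cong T^*N$.
\end{prop}

\begin{proof}
For (S2) we use ideas of Ma\~n\'e \cite{M} and Lewowicz \cite{Lew}. In a chart, the cotangent lift of $\nu$ satisfies $\dot p'=2p'$ and $\dot p''=-2p''$. So a covector with bounded forward orbit annihilates the stable manifold through its base point. A covector with bounded backward orbit annihilates the unstable manifold. By the Morse--Smale condition, no nonzero covector has a bounded orbit.

For $p\neq0$ let $\rho_p(t)$ be the squared length of its image at time $t$. By compactness of $S^*N$ there is $T_0$ such that $\max_{|t|\le T_0}\rho_p(t)\ge2\rho_p(0)$ for all $p$. Applying this at the point of an orbit segment where the length is largest, we get $\max_{|t|\le jT_0}\rho_p(t)\ge2^j\rho_p(0)$ by induction on $j$. Since $|\rho_p'|\le C\rho_p$, there is $T$ with $\int_{-T}^T\rho_p>2T\rho_p(0)$ for all $p\neq0$. Define a fiberwise quadratic form by
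\[
\Theta(p)=\int_0^T(T-t)\big(\rho_p(t)-\rho_p(-t)\big)\,dt .
\]
Integration by parts shows that its derivative along the flow is $\int_{-T}^T\rho_p-2T\rho_p(0)>0$. Hence $\theta=\Theta|_{S^*N}$ satisfies $\bar\nu\theta>0$ on $\{\theta=0\}$. This inequality persists for the contact field of $H_\eps$ when $\eps$ is small. On $C_a^\pm$ we have $\rho_p(t)=e^{\pm4t}$, so $\pm\theta>0$ there. This proves (S2).

Now take $\ph=|p|^2-\eps^2$. On $W_0$ we have $\psi_\delta\circ\pi=H^2-\delta^2$, and we claim that \eqref{corner} holds for \emph{all} $\delta>0$. Zero is a regular value of $H_0|_{S^*N}$, so we can choose $\eta>0$ with $d(H_0|_{S^*N})\ne0$ on $\{|H_0|\le\eta\}$. For small $\eps$, the forms $dH_\eps$ and $d|p|^2$ are independent on this set. On $\{|H_0|\ge\eta\}$ the radial derivative of $H_\eps^2$ is close to $2H_0^2>0$. This proves the claim.

As in Lemma \ref{total}, we may therefore increase $\delta$ until $\pi(W_0)\subset\Int D_\delta$. The second term of $\Phi$ is then smooth on $W_0$ and can be scaled down to zero. What remains is a function of $|p|^2$, so $X(W_0)$ is isomorphic to the completion of $(W_0,-d^c|p|^2)$. Finally, the forms $-\alpha_{\eps'}$ with $0\le\eps'\le\eps$ deform this domain, up to scale, to the unit disk bundle with the form $-2p\,dq$.
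\end{proof}

\section{Pseudoconvex handle attachments}\label{handles}

We need a version of Eliashberg's handles \cite{E} which is equivariant and which deforms back to the original domain. Inequality \eqref{ode} below is modeled on Struwe's equation, as used in \cite[Chapter 4]{CE}.

Let $\Delta$ be a totally real $n$-dimensional submanifold of a complex $n$-manifold. Choose a Hermitian metric with $T\Delta\perp JT\Delta$, and let $r$ be the distance to $\Delta$.

\begin{lemma}\label{convex}
Let $P\subset\Delta$ be compact. Let $\ph$ be strictly plurisubharmonic near $P$, with $d^c\ph|_{T\Delta}=0$. There are a neighborhood $U$ of $P$ and a constant $c>0$ with the following property. If $u$ is a smooth even function such that
\begin{equation}\label{ode}
u'\ge0,\qquad u''\ge-c\,\big(1+(u')^3/r\big)\qquad\text{for }r>0,
\end{equation}
then $G=\ph+u(r)$ satisfies $\Lv_G>0$ on $\ker d'G$ throughout $U$.
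\end{lemma}

\begin{proof}
On $\Delta$ we have $\Lv_G=\Lv_\ph+\frac12u''(0)\Lv_{r^2}>0$. So consider a point $z=\exp_p(rJe)$ with $r>0$, where $e\in T_p\Delta$ is a unit vector. Identify $T_zY$ with $T_p\Delta\otimes\C$ by unitary parallel transport. Write a unit vector as $v=v_1e+v^\perp$, with $v_1\in\C$ and $v^\perp\perp\C e$. All constants below are independent of $u$.

Taylor's formula gives $d'(r^2)(v)=-2irv_1+O(r^2)$ and $\Lv_{r^2}(v)=2+O(r)$. Setting $b=d'r(v)$, we obtain
\[
b=-iv_1+O(r),\qquad \Lv_r(v)=\frac{1-|b|^2}{r}+O(1)=\frac{|v^\perp|^2}{r}+O(1).
\]
Also $d'\ph(v)=\ell(v)+O(r)$, where $\ell=d'\ph_p$ is real on $T_p\Delta$ by hypothesis.

Put $w=u'(r)$ and suppose that $d'G(v)=0$. Substituting $v_1=ib+O(r)$ gives $(w+i\ell(e))\,b=-\ell(v^\perp)+O(r)$. Since $\ell(e)$ is real,
\begin{equation}\label{wb}
w|b|\le C\,(|v^\perp|+r).
\end{equation}
Let $c_1>0$ be a lower bound for $\Lv_\ph$ on unit vectors, and assume $r$ is small enough that $|b|^2\le2$. By \eqref{ode} and \eqref{wb},
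\[
\Lv_G(v)\ge c_1+w\Big(\frac{|v^\perp|^2}{r}-C\Big)-2c-2cC^2w\,\frac{|v^\perp|^2+r^2}{r}.
\]
For $c\le\min(c_1/4,\,1/(4C^2))$ this gives
\[
\Lv_G(v)\ge\frac{c_1}2+w\Big(\frac{|v^\perp|^2}{2r}-C'\Big).
\]
If $|v^\perp|^2\ge2C'r$, we are done. Otherwise $|v^\perp|=O(\sqrt r)$, so $|b|\ge\frac12$ for small $r$. Then \eqref{wb} gives $w=O(\sqrt r)$, and $C'w<c_1/2$ once $U$ is small.
\end{proof}

\begin{lemma}\label{profile}
Given $c,r_0>0$, there is a smooth family $u_\tau$, $\tau\ge0$, of even functions satisfying \eqref{ode}, such that $u_0=0$, $u_\tau=0$ for $r\ge r_0$, $\partial_\tau u_\tau\le0$, and $u_\tau(0)\to-\infty$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
For $\mu>0$ consider the odd function
\[
w_\tau(r)=\tau r\,\big(1+c\,\tau^2r^2\log(1+r^2/\mu^2)\big)^{-1/2}.
\]
For $\tau,r>0$ we have $w_\tau^{-2}=(\tau r)^{-2}+c\log(1+r^2/\mu^2)$. The derivative of this is at most $2c/r$, so $w_\tau'\ge-c\,w_\tau^3/r$.

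Take an even cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,r_0/2]$ and $\chi=0$ on $[r_0,\infty)$. On $[r_0/2,r_0]$ we have $w_\tau\to0$ as $\mu\to0$, uniformly in $\tau$. So for small $\mu$ we get $(\chi w_\tau)'\ge-c$ there. Hence $u_\tau(r)=-\int_r^{r_0}\chi w_\tau$ satisfies \eqref{ode}. As $\tau\to\infty$, $w_\tau$ increases to a function which is at least $\mu/(\sqrt c\,r)$. This is not integrable at $0$, so $u_\tau(0)\to-\infty$.
\end{proof}

\section{Construction of the Lefschetz fibration $\pi\colon E\to D$}\label{construction}

\begin{prop}\label{step}
Let $W$ be a standard domain. Among its spheres of positive tangencies, let $C=C_a^+$ be one on which $F$ is largest. Then there is a standard domain $W'$ whose tangencies over $I$ are those of $W$ other than $C$, and $X(W')\cong X(W)$.
\end{prop}

The proof occupies \S\S\ref{leg}--\ref{newdomain}.

\subsection{The Legendrian}\label{leg}
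Follow the trajectories of $Z$ forward from a small neighborhood of $C$ in the Legendrian $T_a\cap\partial W_0$. They start in $\{\theta>0\}$, and by (S2) they stay there. That region contains no tangency with $F(C)<F\le x_+$. By compactness, the nonconstant trajectories cross every level of $F$ up to a value slightly above $x_+$.

By \S\ref{tangencies} they sweep out, together with $C$, an invariant Legendrian submanifold $\Lambda\subset B$. The only critical points of $F|_\Lambda$ form its Morse--Bott minimum $C$. Thus
\[
\Lambda\cap\{F\le x\}\cong S^{k-1}\times D^{n-k}\qquad\text{for }F(C)<x\le x_+,
\]
where $k$ is the index of $a$. On $\Lambda\times\R$ put
\[
s(\lambda,x)=x-F(\lambda),\qquad P=\{s\ge0,\ x\le x_+\}.
\]
The set $P$ is compact, and everything below takes place near $K$ or $P$.

Let $\ph_0$ be an invariant defining function of $W$. Choose an invariant vector field $V$ along $\Lambda$ with $d\pi(V)=1$ and $d'\ph_0(V)$ real and positive. These conditions are convex. They can be met off $C$, because $d\pi$ and $d'\ph_0$ are independent there. Near $C$ we take $V=y'\cdot\partial_{y'}/(2|y'|^2)$.

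Extend $V$ to an invariant field near $\Lambda$ with $d\pi(V)=1$, given by the same formula on $T_a$ near $C$. Let $j(\lambda,x)$ be the image of $\lambda$ under its flow at time $s(\lambda,x)$. For $|s|<3s_0$, with $s_0$ small, $j$ is an equivariant embedding with $\pi\circ j=x$, and $j(\lambda,x)\in W$ exactly when $s\le0$. It is totally real, because $T\Lambda$ is totally real in $\xi$ and $V\notin\xi$.

\subsection{Continuing $\pi$ along a strip}
The involution $\sigma$ acts freely on $\Lambda$, so we can give $\Lambda$ an invariant real analytic structure. Let $S=P\cap\{s_0\le s\le2s_0\}$. The map $j$ takes values in a part of $\{H=0\}$ which is a real analytic manifold with free $\sigma$-action.

Apply Whitney's approximation theorem to the quotients by $\sigma$. After a $C^1$-small equivariant perturbation supported in $\{s_0/2<s<3s_0\}$, the map $j$ is analytic near $S$. Precomposing it with the inverse of $(\lambda,x)\mapsto(\lambda,F(j(\lambda,x)))$ restores $\pi\circ j=x$. This preserves equivariance and analyticity near $S$.

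Let $\Lambda_\C$ be a complexification of $\Lambda$. Equip $\Lambda_\C\times\C$ with the projection to $\C$ and the involution $(\lambda,w)\mapsto(\overline{\sigma\lambda},\bar w)$. Then $j$ extends to a biholomorphism $g$ from a neighborhood of $S$ in $\Lambda_\C\times\C$ onto an open subset of $Y\setminus W$. By the identity theorem, $g$ intertwines the projections and the involutions. Put
\[
K_1=K\cup j(P\cap\{s\le2s_0\}),\qquad K_2=P\cap\{s\ge s_0\}.
\]

Choose a relatively compact invariant neighborhood $O$ of $S$ in the domain of $g$, with $\bar O\cap K_2\cap g^{-1}(K_1)=S$. The sets $K_i$ then have invariant neighborhoods $Y_i$ with $\partial O\cap Y_2\cap g^{-1}(Y_1)=\emptyset$. Glue $Y_2$ to $Y_1$ by $g$ along $O\cap Y_2\cap g^{-1}(Y_1)$. The gluing map has closed graph, so the result is a Hausdorff complex manifold $Y'$.

The manifold $Y'$ carries $\sigma$ and $\pi$, and it contains the germ of $W$ along $K$. It also contains a neighborhood $\Delta$ of $P$ in $\Lambda\times\R$, as an invariant totally real submanifold with $\pi|_\Delta=x$. Near $P$ the involution has no fixed point and $\pi$ has no critical point. We shrink $Y'$ around $K\cup P$ so that it has no new points of either kind.

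\subsection{The defining function}
Define $r$ as in \S\ref{handles}, using an invariant metric. We use the following observation twice. Suppose that a function is strictly plurisubharmonic near $P\cap W$. Let $\chi\ge0$ be an invariant function which vanishes near $W$ and is positive at the points of $P$ where strict plurisubharmonicity fails. Along $\Delta$ we have $\Lv_{\chi r^2}=\chi\Lv_{r^2}$. So adding a large multiple of $\chi r^2$ makes the function strictly plurisubharmonic near $P$.

First, the observation shows that $Y'$ carries a strictly plurisubharmonic function, after shrinking. So (A1) holds.

Second, extend $\ph_0$ to an invariant defining function of $W$ in $Y'$. The form $d^c\ph_0|_{T\Delta}$ vanishes at the points of $\Lambda=\{s=0\}$, by the choice of $V$. So it is divisible by $\ph_0$. Since $\Delta$ is totally real, there is an invariant function $h$ with
\[
h|_\Delta=\log(s/\ph_0),\qquad d^ch|_{T\Delta}=-\ph_0^{-1}d^c\ph_0|_{T\Delta}.
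\]
Then $\ph_1=e^h\ph_0$ satisfies $\ph_1|_\Delta=s$ and $d^c\ph_1|_{T\Delta}=0$. For large $A$, the function $e^{A\ph_1}-1$ is strictly plurisubharmonic near $P\cap W$. Applying the observation to it, we obtain an invariant defining function $\ph$ of $W$ which is strictly plurisubharmonic near $P$ and satisfies
\begin{equation}\label{phi}
\ph|_\Delta=e^{As}-1,\qquad d^c\ph|_{T\Delta}=0 .
\end{equation}

\begin{lemma}\label{transverse}
There is a neighborhood $U$ of $P$ with the following property. Suppose that $z\in U$, $H(z)=0$, $\mu\ge0$, and $d\ph+\mu\,d(r^2)$ vanishes on $\ker d\pi$ at $z$. Then $z\in\Delta\cap(C\times\R)$, and $d\ph+\mu\,d(r^2)$ is a positive multiple of $dF$ at $z$.
\end{lemma}

\begin{proof}
By compactness we may work near one point $p=(\lambda,x)\in P$. Put $\Delta_x=\Delta\cap\pi^{-1}(x)$. Choose coordinates $(x,\zeta,t)\in\R\times\R^{n-1}\times\R^{n-1}$ on $\{H=0\}$ such that $x=F$, $\Delta=\{t=0\}$, and the $\partial_{t_i}$ span $JT\Delta_x$ along $\Delta$. By the Morse lemma with parameters we may also assume that $r^2=|t|^2$. The hypothesis then reads
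\[
\partial_\zeta\ph=0,\qquad\partial_t\ph+2\mu t=0 .
\]
By \eqref{phi}, $\partial_t\ph=0$ on $\Delta$, and $\partial_\zeta\ph$ vanishes on $\Delta$ exactly along $C\times\R$. So if $\lambda\notin C$ there is no solution near $p$.

If $\lambda\in C$, then $p$ is a critical point of $\ph$ on the fiber, and a maximum of $\ph$ on $\Delta_x$. Strict plurisubharmonicity forces the Hessian to be positive definite on $JT\Delta_x$. Hence $t\cdot\partial_t\ph>0$ near $p$ when $t\neq0$. So every solution has $t=0$ and lies in $C\times\R$. At such a point $d(r^2)=0$, both $d\ph$ and $dF$ vanish on $JT\Delta$, and $d\ph=Ae^{As}dF$ on $T\Delta$.
\end{proof}

\subsection{The new domain}\label{newdomain}
Choose a relatively compact invariant neighborhood $U$ of $P$ for which Lemmas \ref{convex} and \ref{transverse} hold. We may assume that $U$ contains no tangency over $I$ other than $C$, and that it meets $B\cap\pi^{-1}(I)$ only where $\theta>0$.

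The points of $\Delta$ over $I$ with $\ph\ge0$ are exactly those of $P$. So for small $r_0$ the set
\[
U\cap\pi^{-1}(I)\cap\{r\le r_0,\ \ph\ge0\}
\]
is compact. With $u_\tau$ from Lemma \ref{profile}, define
\[
G_\tau=\ph+u_\tau(r),\qquad W_\tau=W\cup\{z\in U:G_\tau(z)\le0\}.
\]
Over $I$, the domain $W_\tau$ differs from $W$ only inside the compact set above. In $U$ it is given by $G_\tau\le0$.

We have $dG_\tau=d\ph+\mu\,d(r^2)$ with $\mu\ge0$. By Lemma \ref{transverse}, $dG_\tau\neq0$ over $I$, so $\partial W_\tau$ is smooth there. By the same lemma, its tangencies in $U$ over $I$ are positive and lie in $P$. In particular none of them lies over $x_-$. By Lemma \ref{convex}, $\partial W_\tau$ is $J$-convex. So the $W_\tau$ form a smooth family of admissible domains starting at $W$.

Choose $\tau_1$ with $u_{\tau_1}(0)<-\max_P\ph$, and put $W'=W_{\tau_1}$. Then $P\subset\Int W'$, so $W'$ has no tangency in $U$ over $I$. Its other tangencies and their neighborhoods are unchanged, which gives (S1). For (S2), keep $\theta$ on the unchanged part of the boundary and extend it positively over the new part. Lemma \ref{total} gives $X(W')\cong X(W)$. This proves Proposition \ref{step}.\qed

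\subsection{Proof of Theorem A, parts (1) and (2)}
Start with the tube of Proposition \ref{start}, and apply Proposition \ref{step} until no positive tangency remains. Replacing $(f,\pi,I,\theta)$ by $(-f,-\pi,-I,-\theta)$ exchanges positive and negative tangencies, so the negative ones can be removed in the same way.

We reach an admissible domain $W$ with no tangency over $I$ and with $X(W)\cong T^*N$. By Lemma \ref{complete}, $E=W\cap\pi^{-1}(D_\delta)$ is a complexification of $f$ for small $\delta$, and (2) holds. The symplectomorphism $T^*N\to X(W)$ is equivariant, so it restricts to a diffeomorphism of $N$. Composing it with the cotangent lift of the inverse diffeomorphism gives (1).\qed

\section{The regular fiber and the vanishing spheres}\label{fibers}

The next proposition proves part (3) of Theorem A, since all regular fibers are deformation equivalent. By a \emph{Morse--Bott handle with core} $S^i\times D^{n-1-i}$ we mean a Stein cobordism with a single Morse--Bott critical manifold $S^i$, whose stable manifold is $S^i\times D^{n-1-i}$.

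\begin{prop}\label{fiber}
Let $x\in I$ satisfy $|x-f(a)|>\eps^2$ for all critical points $a$. Up to deformation, the fiber of $E$ over $x$ is obtained from $D(T^*f^{-1}(x))$ by successively attaching one Morse--Bott handle for each $a$. If $a$ has index $k$, the core is
\[
S^{k-1}\times D^{n-k}\quad\text{if }f(a)<x,\qquad
S^{n-k-1}\times D^k\quad\text{if }f(a)>x .
\]
If the core is empty, no handle is attached.
\end{prop}

\begin{proof}
The computation in \S\ref{model} applies to every radius $\eps'\le\eps$. So on $W_0\cap\pi^{-1}(x)$ the function $|p|^2$ is critical only along $f^{-1}(x)$. This part of the fiber therefore shrinks to an arbitrarily thin tube. The rescaling of \S\ref{rescale} then deforms it to $D(T^*f^{-1}(x))$.

Now consider the step which removes $C=C_a^+$; the negative steps are symmetric. If $x<f(a)$, no $W_\tau$ has a tangency over $x$, and the fiber changes by a deformation.

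Let $x>f(a)$. Put $G_\tau=\ph$ outside $U$, and fix a small $\eta>0$. The function $G_\tau-\eta\tau$ has negative $\tau$-derivative. So the equation $G_\tau(z)=\eta\tau$ defines a smooth function $\tau(z)$ on the part of the fiber between $\partial W$ and $\{G_{\tau_1}=\eta\tau_1\}$. The latter hypersurface is a small deformation of $\partial W'$.

The regular levels of $\tau(z)$ are $J$-convex, by Lemma \ref{convex}. By Lemma \ref{transverse}, its critical set is $C\times\{x\}$. There its Hessian is a positive multiple of that of $G_\tau$, so it is Morse--Bott and has positive Levi form. Hence $\tau(z)$ becomes strictly plurisubharmonic after a convex reparametrization.

By \eqref{phi}, its Liouville form vanishes on
\[
P\cap\pi^{-1}(x)\cong\Lambda\cap\{F\le x\}\cong S^{k-1}\times D^{n-k}.
\]
So the Liouville field is tangent to this Lagrangian. The function $\tau(z)$ restricted to it is critical only along its maximum $C\times\{x\}$. It is therefore the stable manifold.
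\end{proof}

\begin{remark}
Near $C_a^+$ the strip $\Delta$ coincides with the local thimble $T_a$. So for $x$ slightly greater than $f(a)+\eps^2$, the vanishing sphere $T_a\cap\pi^{-1}(x)$ of the Morse chart is the union of two pieces. The piece $\{|y'|\ge\eps\}$ is the core of the handle. The piece $\{|y'|\le\eps\}$ is a Lagrangian $D^k\times S^{n-k-1}$ in the tube, which meets $f^{-1}(x)$ cleanly along the belt sphere of $a$. This is the decomposition of the vanishing spheres used in \cite[\S2]{J}.
\end{remark}

\section{The size of the base, $\dim N=2$}\label{surfaces}

Let $f$ and $\pi\colon E\to D$ be as in Theorem B, and write $M_w$ for the fiber over $w$. We show that the monodromy stretches a homology class exponentially, and that pseudoconvexity limits how fast this can happen.

\subsection{Computing the monodromy}
The monodromy of the symplectic models on surfaces is studied in \cite{J,DO}. We need a computation that is valid for an arbitrary complexification.

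\begin{lemma}\label{eigen}
The monodromy around $[0,2]$, acting on $H_1(M_w;\R)$, has an eigenvalue $t=e^{2\vartheta}$ with $\vartheta\ge\vartheta_0$.
\end{lemma}

\begin{proof}
Use the base point $1-\eta$, with $\eta>0$ small, and orient the level curves of $f$ by its Hamiltonian field. The components $a_i$ of $f^{-1}(1-\eta)$ are the vanishing cycles of the minima. The components of $f^{-1}(1+\eta)$ are the vanishing cycles of the maxima. Transport the latter to the base point along the lower and upper half circles around $1$, and call the resulting classes $c_l$ and $c_l'$.

Near the $j$th saddle choose real coordinates with $\pi=1+uv$, such that $|u|$ increases along the oriented level curves. Orient the vanishing cycle $b_j=\{|u|=|v|\}$ by $\arg u$. Each of the levels $f^{-1}(1\pm\eta)$ has two local arcs, and each arc meets $b_j$ once, positively. So the matrices $X_{ij}=a_i\cdot b_j$ and $Y_{jl}=c_l\cdot b_j$ satisfy
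\begin{equation}\label{sums}
\textstyle\sum_iX_{ij}=2=\sum_lY_{jl}.
\end{equation}
Within each of the three families, the cycles are disjoint.

By the Picard--Lefschetz formula, the counterclockwise monodromy of a family of disjoint vanishing cycles $e$ is $\tau_e(\gamma)=\gamma+\sum(e\cdot\gamma)e$. In particular $c_l'=\tau_b(c_l)=c_l-\sum_jY_{jl}b_j$. The involution $\sigma$ reverses the orientation of the fiber, fixes $a_i$, and exchanges $c_l$ and $c_l'$. Hence $a_i\cdot c_l'=-a_i\cdot c_l$, and so
\[
a_i\cdot c_l=\tfrac12(XY)_{il}.
\]
The monodromy around $[0,2]$ is $\tau_a\tau_b\tau_c$.

Let $\gamma=\sum x_ia_i+\sum y_jb_j+\sum z_lc_l$ and $t>1$. Suppose that
\begin{align*}
(t-1)z&=Y^{\top}y-\tfrac12Y^\top X^\top x,\\
(t-1)y&=-X^\top x-tYz,\\
(t-1)x&=t\big(Xy+\tfrac12XYz\big).
\end{align*}
These equations say that $\tau_c$, $\tau_b$, $\tau_a$ in turn multiply $z$, $y$, $x$ by $t$. So $\tau_a\tau_b\tau_c\gamma=t\gamma$. They also recover $z$, $y$, $x$ in turn from intersection numbers of $\gamma$, so a nonzero solution gives $\gamma\neq0$.

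Eliminate $y$, and put $t=e^{2\vartheta}$ and $z=-e^{-\vartheta}\tilde z$. The remaining equations say that $(x,\tilde z)$ lies in the kernel of the quadratic form
\[
Q_\vartheta=4\sinh^2\vartheta\,\big(|x|^2+|\tilde z|^2\big)+|X^\top x|^2+|Y\tilde z|^2-2\cosh\vartheta\,\langle X^\top x,Y\tilde z\rangle .
\]
This form is positive definite for large $\vartheta$. By \eqref{sums}, its value on the vector with all entries $1$ is
\[
4(\cosh\vartheta-1)\big((\cosh\vartheta+1)(m_0+m_2)-2m_1\big),
\]
which vanishes at $\vartheta=\vartheta_0$. So $Q_\vartheta$ is degenerate for some $\vartheta\ge\vartheta_0$.
\end{proof}

\subsection{A superharmonic function}
Let $\gamma\in H_1(M_w;\R)$ be nonzero and locally constant in the regular value $w\in\Int D$. Let $m(w)$ be the least Dirichlet energy of a closed real $1$-form on $M_w$ with period $1$ over $\gamma$. This is a positive continuous function. The minimizer is harmonic, and it is smooth up to the boundary because it solves a Neumann problem. Hence
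\begin{equation}\label{min}
m(w)=\min\Big\{\|\alpha\|^2:\ \alpha\text{ holomorphic on }M_w,\ \int_\gamma\alpha=1\Big\},
\end{equation}
where $\|\alpha\|^2=\frac i2\int\alpha\wedge\bar\alpha$ is the energy of $\re\alpha$.

The function $1/m$ is the harmonic module of $\gamma$. The next lemma is essentially the variation formula of Browder and Yamaguchi \cite{BY}. We include a proof for our setting.

\begin{lemma}\label{super}
Near each regular value $w_0$ there is a smooth function $\tilde m\ge m$ with $\tilde m(w_0)=m(w_0)$ and $\partial_w\partial_{\bar w}\tilde m(w_0)\le0$.
\end{lemma}

\begin{proof}
Translate so that $w_0=0$. On a Stein neighborhood of $M_0$, the field $\partial_w$ has a holomorphic lift. Its flow identifies the nearby fibers with smoothly varying domains $M_w$ in one Riemann surface $M'$.

Let $\alpha$ be the minimizer in \eqref{min} on $M_0$. Let $\beta$ be a holomorphic form on $M_0$, smooth up to the boundary, to be chosen below. Extend both to smooth closed forms on a neighborhood of $M_0$ in $M'$. Their $(0,1)$-parts vanish to infinite order on $M_0$, and we neglect the resulting errors, which are $O(|w|^\infty)$. Put
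\[
\alpha_w=\alpha+w\beta,\qquad A(w)=\frac i2\int_{M_w}\alpha_w\wedge\bar\alpha_w,\qquad p(w)=\int_\gamma\alpha_w=1+p'w .
\]
Testing with $\re(\alpha_w/p(w))$ shows that $\tilde m=A/|p|^2+|w|^4$ satisfies $\tilde m\ge m$ near $0$, with equality at $0$.

Let $v$ be the $(1,0)$-vector field tangent to $\{\ph=0\}$ with $d\pi(v)=1$, and let $g=\alpha(v)$. The bracket $[\bar v,v]$ is imaginary and tangent to $\partial M_w$. So it equals $i\varkappa T$, where $T$ is the positive unit tangent. We have $\partial\ph(T)\in i\R_{>0}$, and $\partial\ph([\bar v,v])<0$ by $J$-convexity. Thus $\varkappa>0$. Since $d\alpha=0$ and $\alpha(\bar v)$ is negligible, $\bar vg=i\varkappa\,\alpha(T)$ on $\partial M_0$.

Differentiating the integral gives
\[
\partial_wA=\frac i2\int_{\partial M_w}\alpha_w(v)\,\bar\alpha_w+\frac i2\int_{M_w}\beta\wedge\bar\alpha_w .
\]
Differentiating again, we find at $w=0$
\[
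\partial_{\bar w}\partial_wA=\frac i2\int_{\partial M_0}\big((\bar vg)\,\bar\alpha+g\,d\bar g+g\bar\beta-\bar g\beta\big)+\|\beta\|^2 .
\]
Extend $g|_{\partial M_0}$ harmonically over $M_0$. By Stokes' theorem, at $w=0$,
\begin{align*}
\partial_wA&=\frac i2\int_{M_0}(\partial g+\beta)\wedge\bar\alpha,\\
\partial_{\bar w}\partial_wA&=-\frac12\int_{\partial M_0}\varkappa\,|\alpha(T)|^2+\|\partial g+\beta\|^2-\|\partial\bar g\|^2 .
\end{align*}

Now take $\beta=-\partial g$. Then $\partial_wA(0)=0$, and $p'=-\int_\gamma\partial g=\int_\gamma\bar\partial g$. Since $\gamma$ is real, the holomorphic form $\partial\bar g$ has period $\overline{p'}$. So \eqref{min} gives $m(0)|p'|^2\le\|\partial\bar g\|^2$. Therefore
\[
\partial_w\partial_{\bar w}\tilde m(0)=\partial_w\partial_{\bar w}A(0)+m(0)|p'|^2\le0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem B}
The annulus $\Int D\setminus[0,2]$ is covered by the strip $\{0<\re\zeta<\log R\}$, with deck transformation $\zeta\mapsto\zeta+2\pi i$. Take $\gamma$ to be the eigenvector from Lemma \ref{eigen}, transported over the strip. Replacing $\gamma$ by $t\gamma$ divides $m$ by $t^2=e^{4\vartheta}$. So $m(\zeta)e^{-\lambda\im\zeta}$ is $2\pi i$-periodic, for a real number $\lambda$ with $|\lambda|=2\vartheta/\pi$.

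Suppose that $\log R>\pi/|\lambda|$. Then the strip contains a closed strip $\{x_0\le\re\zeta\le x_0+\pi/\lambda'\}$ with $0<\lambda'<|\lambda|$. On it consider
\[
h=e^{\lambda\im\zeta}\sin\big(\lambda'(\re\zeta-x_0)\big).
\]
The quotient $h/m$ is continuous and periodic, and it vanishes on both edges. So it attains a positive maximum $c$ at an interior point $\zeta_0$. Let $\tilde m$ be given by Lemma \ref{super} at that point. Then $h\le c\,\tilde m$ near $\zeta_0$, with equality at $\zeta_0$. Hence the Laplacian of $h$ at $\zeta_0$ is at most $0$. But this Laplacian equals $(\lambda^2-\lambda'^2)h(\zeta_0)>0$, a contradiction. Thus
\[
\log R\le\frac{\pi}{|\lambda|}=\frac{\pi^2}{2\vartheta}\le\frac{\pi^2}{2\vartheta_0}.
\]
This proves Theorem B.\qed

\end{document}
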